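\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[cmtip,arrow,matrix]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sep}{\mathbb S}
\newcommand{\All}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[A model structure on separable $C^*$-algebras]{Kasparov's category as the homotopy category of a Quillen model structure on separable $C^*$-algebras}
\author{Claude}
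\date{Autonomous unpublished manuscript}

\begin{abstract}
For every second countable locally compact group $G$ we construct a proper stable model structure on the category of separable $G$-$C^*$-algebras whose weak equivalences are the $KK^G$-equivalences. Its homotopy category is exactly Kasparov's category. For the trivial group, Cuntz's algebra $qA$ is cofibrant and $B\otimes\cK$ is fibrant. No model structure with these weak equivalences has all objects fibrant, and none has all objects cofibrant.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to show that separable $C^*$-algebras, with no further objects added, form a model category for $KK$-theory. The problem originates in a theorem of Cuntz \cite{Cun} and its equivariant form due to Meyer \cite{Mey}. Throughout, $G$ is a second countable locally compact group, $\cK$ and $\cK_G$ are the compact operators on $\ell^2$ and on $L^2(G)\otimes\ell^2$, and $qA$ is the kernel of the fold map $A*A\to A$.

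\begin{thm}[Cuntz, Meyer]\label{CM}
For separable $A$ and $\sigma$-unital $B$ there are natural bijections
\[
KK(A,B)\cong[qA,B\otimes\cK],\qquad
KK^G(A,B)\cong[q(A\otimes\cK_G)\otimes\cK_G,\,B\otimes\cK_G],
\]
where brackets denote homotopy classes of (equivariant) $*$-homomorphisms.
\end{thm}

Joachim and Johnson \cite{JJ} suggested that $qA$ and $B\otimes\cK$ should be cofibrant and fibrant replacements for a model structure on $C^*$-algebras. They set this idea aside because the category seemed too small. Instead they worked with $\nu$-complete l.m.c.-$C^*$-algebras, where their theorem gives a cofibrantly generated model structure with $\Ho(A,B)\cong KK(A,B)$ and all objects fibrant. Datta and Joachim \cite{DJ} corrected errors in that construction, extended it to locally compact groups and proved stability. They also asked again whether Theorem \ref{CM} comes from a model structure on $G$-$C^*$-algebras.

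The model categories of {\O}stv{\ae}r \cite{Ost} and of Barnea, Joachim and Mahanta \cite{BJM} also enlarge the category, to presheaves and to pro-objects. On separable $C^*$-algebras themselves there is Uuye's weaker structure of a category of fibrant objects \cite{Uuy}, which underlies the stable $\infty$-categories of \cite{LN,BEL}. Andersen and Grodal \cite{AG} showed that the analogous structure for homotopy equivalences does not extend to a model structure.

We show that for $KK$-equivalences no enlargement is needed. Let $\Sep$ be the category of separable $G$-$C^*$-algebras. We use Quillen's axioms \cite{Qui}, which require finite limits and colimits. Our main theorem is the following.

\begin{thm}\label{main}
There is a model structure on $\Sep$ with the following properties:
\begin{enumerate}
\item the weak equivalences are the $KK^G$-equivalences, and the homotopy category is Kasparov's category $KK^G$;
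\item every $q(A\otimes\cK_G)\otimes\cK_G$ is cofibrant and every $B\otimes\cK_G$ is fibrant, and for trivial $G$ every $qA$ is cofibrant;
\item it is stable, left proper and right proper, and has functorial factorizations;
\item it is the restriction of a cofibrantly generated model structure on the category of all $G$-$C^*$-algebras, in which $\Ho(A,B)\cong KK^G(A,B)$ for separable $A$ and $\sigma$-unital $B$.
\end{enumerate}
\end{thm}

By (1) and (2), the bijections of Theorem \ref{CM} for separable $B$ are instances of Quillen's description of the morphisms in a homotopy category. This confirms the suggestion in \cite{JJ} and answers the question in \cite{DJ}. Left properness was left open for the structure of \cite{JJ}. By (4), the first three properties in the main theorem of \cite{JJ} are retained. The fourth, that all objects are fibrant, cannot be retained. In fact both replacements in Cuntz's theorem are unavoidable.

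\begin{thm}\label{sharp}
In every model structure on $\Sep$ whose weak equivalences are the $KK^G$-equivalences, $\C$ is not fibrant and some algebra is not cofibrant.
\end{thm}

There are two difficulties. The first is that the small object argument leaves $\Sep$, because there are in general uncountably many lifting problems to solve. We therefore describe fibrations and acyclic fibrations by the existence of bounded algebraic operations, and adjoin these operations freely. This preserves separability. The second is to express the vanishing of a $KK^G$-class by such operations, in a way that lifts along acyclic fibrations. A homotopy will not do, since it has no prescribed modulus of continuity. We use a splitting of a Toeplitz extension.

The article is organized as follows. Section \ref{cat} contains the factorization lemma, and Section \ref{mod} the facts we need about Hilbert modules. Fibrations are introduced in Section \ref{fib}. Section \ref{cones} contains the main analytic result, Proposition \ref{lift}. The model structure is built in Section \ref{build}, and Section \ref{obs} develops its obstruction theory. In Section \ref{final} we finish the proofs, and also obtain model structures on $\Sep$ for $K$-theory and for the Baum--Connes localization.

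\section{Categorical Aspects of Separable $C^*$-Algebras}\label{cat}

Until Section \ref{final} all algebras lie in $\Sep$, and homomorphisms are equivariant $*$-homomorphisms. The category $\Sep$ has finite limits and countable colimits, and sequential colimits are exact. We abbreviate ``completely positive and contractive'' to c.p.c. A surjection is \emph{semisplit} if it has an equivariant c.p.c.\ section. An algebra is \emph{acyclic} if it is zero in $KK^G$.

Put $CB=C_0((0,1],B)$ and $SB=C_0((0,1),B)$. The mapping cone of $f\colon A\to B$ is $C_f=\{(a,\beta)\in A\oplus CB:\beta(1)=f(a)\}$. We use the triangulated structure of $KK^G$ \cite{BS,MN}. There are natural exact triangles
\begin{equation}\label{tri}
SB\to C_f\to A\to B,\qquad SC_g\to C_f\xrightarrow{g_*}C_{gf}\to C_g,
\end{equation}
and $\ker f\to C_f$ is a $KK^G$-equivalence if $f$ is a semisplit surjection.

Suppose that $\Phi$ assigns to each homomorphism $X\to Z$ a factorization $X\xrightarrow{\eta}\Phi X\to Z$. Assume that $\Phi$ is functorial for commutative squares, and that it commutes with sequential colimits of algebras over a fixed $Z$. A \emph{$\Phi$-structure} on $X\to Z$ is a homomorphism $r\colon\Phi X\to X$ over $Z$ with $r\eta=\id$. The next lemma combines Kelly's construction of free algebras \cite{Kel} with an argument from the theory of algebraic weak factorization systems \cite{BG}.

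\begin{lemma}\label{free}
Let $\mathcal R$ be a class of homomorphisms closed under pullback. Assume:
\begin{enumerate}
\item every homomorphism admitting a $\Phi$-structure lies in $\mathcal R$;
\item if $q\colon Y\to Z$ has a $\Phi$-structure $r$ and $p\colon X\to Y$ lies in $\mathcal R$, then $qp$ has a $\Phi$-structure $r'$ with $pr'=r\,\Phi(p)$.
\end{enumerate}
Then every homomorphism factors functorially as $qj$, where $q\in\mathcal R$ and $j$ has the left lifting property with respect to $\mathcal R$.
\end{lemma}

\begin{proof}
Given $A\to Z$, we work over $Z$. Put $A_0=A$, $A_1=\Phi A$ and $m_0=\id$. Given $m_n\colon\Phi A_n\to A_{n+1}$, put $j_n=m_n\eta$, and let $m_{n+1}\colon\Phi A_{n+1}\to A_{n+2}$ be the coequalizer of $\eta m_n$ and $\Phi(j_n)$. Then $j_{n+1}m_n=m_{n+1}\Phi(j_n)$. Hence the $m_n$ induce a $\Phi$-structure on $q\colon A_\infty=\colim A_n\to Z$, and $q\in\mathcal R$. Let $j\colon A\to A_\infty$ be the canonical map. If $X\to Z$ has a $\Phi$-structure $r$, any $u_0\colon A\to X$ over $Z$ extends uniquely to a structure preserving map on $A_\infty$, by the recursion $u_{n+1}m_n=r\,\Phi(u_n)$.

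Consider a lifting problem for $j$ against a member of $\mathcal R$. After pulling back, it consists of $p\colon X\to A_\infty$ in $\mathcal R$ and $u\colon A\to X$ with $pu=j$. Choose a $\Phi$-structure on $qp$ as in (2), and extend $u$ to a structure preserving map $\ell\colon A_\infty\to X$. Then $p\ell=\id$ by uniqueness.
\end{proof}

\section{On Hilbert Modules}\label{mod}

An \emph{$X$-module} is a countably generated Hilbert $X$-module with a compatible continuous $G$-action. Submodules are closed and invariant. We write $\B(E)$ and $\K(E)$ for the adjointable and the compact operators, $\theta_{\xi,\eta}$ for rank one operators, and $x\equiv y$ if $x-y$ is compact. Operators need not be $G$-invariant, but \emph{representations} are always equivariant. An \emph{embedding} is an equivariant module map preserving inner products. It need not be adjointable. Put
\[
L=L^2(G),\qquad \cH=L\otimes\ell^2,\qquad B^L=\K(L)\otimes B.
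\]
We use the following standard facts; see \cite{Lan,Mey}.

\begin{enumerate}
\item[(H1)] Let $N\subset E$ be a submodule. The $x\in\B(E)$ for which $x$ and $x^*$ have range in $N$ form a $C^*$-algebra. Restriction identifies it with a subalgebra of $\B(N)$ containing $\K(N)$. In particular $\K(N)\subset\K(E)$, and an embedding $V$ induces a homomorphism $\Ad V$ on compact operators.
\item[(H2)] Let $X\to Y$ be surjective with kernel $J$. We write $E_Y=E/EJ$ and $x_Y$ for the reductions of modules and operators. The map $\K(E)\to\K(E_Y)$ has kernel $\K(EJ)$. By the noncommutative Tietze theorem, contractions in $\B(E_Y,E'_Y)$ lift to contractions in $\B(E,E')$.
\item[(H3)] A nondegenerate representation of $B^L$ has the form $\id\otimes\pi$ on $L\otimes E$, and invariant intertwiners have the form $1\otimes x$. The same holds with any nonzero separable $G$-Hilbert space in place of $L$.
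\item[(H4)] An equivariant c.p.c.\ map $\Theta\colon B\to\B(M)$ is the compression of a representation $\pi$ on $B^+\otimes_\Theta M=M\oplus M^\perp$. This dilation commutes with reduction, and $M^\perp=0$ if $\Theta$ is multiplicative. If $\Theta$ is multiplicative on an ideal $I$, then $\pi=\Theta\oplus0$ on $I$.
\end{enumerate}

For $x\in\B(E_1,E_2)$ define $x^\natural\colon L\otimes E_1\to L\otimes E_2$ by $(x^\natural\xi)(g)=g(x)\xi(g)$, as in \cite{MP,Mey}. This operator is $G$-invariant. The operation preserves products and adjoints, commutes with reduction, and gives $1\otimes x$ if $x$ is invariant. Applying it to an isometry from Kasparov's stabilization theorem, we see that
\begin{equation}\label{stab}
\text{for every $J$-module $M$ there is an embedding }L\otimes M\to\cH\otimes J.
\end{equation}

\begin{defn}
Let $\pi_1,\pi_2$ be representations of $B$ on $E_1,E_2$. An operator $x\in\B(E_1,E_2)$ is an \emph{almost intertwiner} if, for all $b\in B$, we have $x\pi_1(b)\equiv\pi_2(b)x$, and $g\mapsto(g(x)-x)\pi_1(b)$ is a norm continuous map into the compact operators.
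\end{defn}

The map $g\mapsto\pi_2(b)(g(x)-x)$ then has the same property. Since $C_0(G)\K(L)$ spans a dense subspace of $\K(L)$, it follows that
\begin{equation}\label{fell}
x^\natural(k\otimes\pi_1(b))\equiv k\otimes x\pi_1(b)\equiv(k\otimes\pi_2(b))x^\natural\qquad(k\in\K(L)).
\end{equation}

\begin{lemma}\label{ktt}
Let $X\to Y$ be surjective. Let $\pi_1,\pi_2$ be representations of $B$ on $X$-modules $E_1,E_2$ whose reductions to $Y$ are identified. Then there is a contractive almost intertwiner $x\colon E_1\to E_2$ with $x_Y=1$.
\end{lemma}

\begin{proof}
We use Kasparov's technical theorem \cite[Theorem 1.4]{Kas} in the following form. Let $\mathcal J$ be a $\sigma$-unital $G$-algebra. Let $A_1,A_2$ be $\sigma$-unital subalgebras of its multiplier algebra, with $A_1$ a $G$-algebra and $A_1A_2\subset\mathcal J$. Let $\Delta$ be a separable set of $G$-continuous multipliers with $[\Delta,A_1]\subset A_1$. Let $f$ be a bounded multiplier valued function on $G$ such that $af$ and $fa$ are norm continuous and $\mathcal J$-valued for $a\in A_1+\mathcal J$. Then there is a $G$-continuous multiplier $0\le m\le1$ such that $mA_1$, $(1-m)A_2$, $[m,\Delta]$ and all $g(m)-m$ lie in $\mathcal J$, and $(1-m)f$ is norm continuous and $\mathcal J$-valued.

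Let $J$ be the kernel, $E=E_1\oplus E_2$ and $\pi=\pi_1\oplus\pi_2$. Let $y\in\B(E_1,E_2)\subset\B(E)$ be a contraction with $y_Y=1$. Apply the theorem to
\[
\mathcal J=\K(EJ),\quad A_1=\K(E),\quad A_2=C^*([y,\pi(B)]),\quad\Delta=\pi(B),\quad f(g)=g(y)-y,
\]
all acting on $EJ$. The hypotheses hold because $A_2$ and $f$ reduce to zero. Since $m\K(E)\subset\K(EJ)$, the multiplier $m$ defines an element of $\B(E)$ with $m_Y=0$. Restriction to $EJ$ is faithful on operators reducing to zero, so the conclusions hold in $\B(E)$. The $\B(E_1,E_2)$-corner of $(1-m)y$ is the required $x$.
\end{proof}

For trivial $G$ the next lemma is part of Kasparov's identification of $KK_1$ with invertible extensions. Equivariant results of this kind are due to Thomsen \cite{Tho2}; see also \cite{BF}. We prove the form we need, in which the module is arbitrary.

\begin{lemma}\label{split}
Suppose $KK^G_1(A,J)=0$. Let $M$ be a $J$-module and $s\colon A^L\to\B(M)$ an equivariant c.p.c.\ map which is multiplicative modulo compact operators. Then there are a $J$-module $M'$ and representations $\sigma'$ on $M'$ and $\sigma$ on $M\oplus M'$ with $\sigma(a)\equiv s(a)\oplus\sigma'(a)$ for all $a\in A^L$.
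\end{lemma}

\begin{proof}
Let $\pi$ be the dilation of $s$ on $\widehat M=M\oplus M^\perp$. The projection $P$ onto $M$ is invariant and commutes with $\pi$ modulo compacts. By (H3), the submodule $N=\pi(A^L)\widehat M$ is $L\otimes N_1$, with representation $\id\otimes\pi_1$, where $N_1=(L^*\otimes A)\otimes_\pi\widehat M$.

Choose a self-adjoint $P$-connection $P_1$ on $N_1$ \cite[18.3]{Bla}. This means that $P_1T_\eta\equiv T_\eta P$ for the creation operators $T_\eta\colon\widehat M\to N_1$, $\eta\in L^*\otimes A$. The operators $T_\eta T_\zeta^*$ span a dense subspace of $\pi_1(A)$, and $g(T_\eta)=T_{g\eta}$. Hence $(N_1,\pi_1,2P_1-1)$ is an odd equivariant Kasparov cycle for $(A,J)$. For $a\in A^L$ let $T_a$ be $\pi(a)$ regarded as an operator $\widehat M\to N$. Then $(1\otimes P_1)T_a\equiv T_aP$, so
\begin{equation}\label{conn}
T_a^*(1\otimes P_1)T_b\equiv s(a^*b)\oplus0\qquad\text{on }\widehat M.
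\end{equation}

A Kasparov cycle for separable algebras whose class is zero becomes operator homotopic to a degenerate cycle after a degenerate cycle is added. (See \cite{Ska} and \cite[Remarques 5.11]{BS} for the equivariant case; compare \cite{GS}.) So there is a degenerate cycle $(N_2,\pi_2,2P_2-1)$ such that, on $N_3=N_1\oplus N_2$ with $\pi_3=\pi_1\oplus\pi_2$, the sum is operator homotopic to a degenerate cycle $(N_3,\pi_3,2P_3-1)$.

The almost intertwiners from $\pi_3$ to itself form a unital $C^*$-algebra. Those $x$ with $x\pi_3(A)\subset\K(N_3)$ form an ideal. In the quotient, $P_1\oplus P_2$ and $P_3$ are homotopic projections. They are therefore conjugate by a unitary in the identity component, and this unitary lifts to a unitary almost intertwiner $u$.

By degeneracy, $\sigma_i=P_i\pi_i$ is a representation of $A$ for $i=2,3$. So $\sigma=\Ad(u^\natural)\circ(\id\otimes\sigma_3)$ is a representation of $A^L$ on $L\otimes N_3$. By \eqref{fell}, $\sigma(a^*b)$ is a compact perturbation of the restriction to $L\otimes N_3$ of the operator
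\[
T_a^*(1\otimes P_1)T_b\oplus(\id\otimes\sigma_2)(a^*b)\qquad\text{on }\widehat M\oplus(L\otimes N_2).
\]
This operator and its adjoint have range in $L\otimes N_3$. By (H1), $\sigma$ extends to a representation on $\widehat M\oplus(L\otimes N_2)$. By \eqref{conn}, the lemma holds with $M'=M^\perp\oplus(L\otimes N_2)$ and $\sigma'=0\oplus(\id\otimes\sigma_2)$.
\end{proof}

\section{Collars and Fibrations}\label{fib}

\begin{defn}
A \emph{collar} on a homomorphism $p\colon X\to Y$ with kernel $J$ is a pair $(c,w)$. Here $c\colon CY\to X$ is a homomorphism with $pc(f)=f(1)$, and $w\colon\cH\otimes J\to J$ is an embedding of $J$-modules such that $c(f)w(\xi)=0$ for all $f$ and $\xi$. We call $p$ a \emph{fibration} if it admits a collar.
\end{defn}

Thus $B$ is fibrant exactly when $\cH\otimes B$ embeds in $B$. A fibration has the equivariant c.p.c.\ section $y\mapsto c(t\mapsto ty)$. Hence it is a $KK^G$-equivalence if and only if its kernel is acyclic. Fibrations are closed under retracts: compose $c$ and $w$ with the inclusions and retractions. They are closed under pullback along $v\colon Y'\to Y$: keep $w$, and use $f\mapsto(c(v\circ f),f(1))$.

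Given a collar and a $Y$-module $H$, put
\[
H^c=C_0((0,1],H)\otimes_cX.
\]
This is an $X$-module with $(H^c)_Y=H$, and $(L\otimes H)^c=L\otimes H^c$. Operators $x$, representations and submodules are carried along pointwise, and we denote the results by a superscript $c$. Let $t\in\B(H^c)$ be multiplication by the coordinate of $(0,1]$. It is invariant, commutes with all $x^c$, and satisfies $t_Y=1$. If $x$ is compact, then so is $tx^c$.

\begin{lemma}\label{emb}
Let $p\colon X\to Y$ have a collar $(c,w)$, and let $E$ be an $X$-module. Every embedding $V\colon L\otimes E_Y\to Y$ lifts to an embedding $\widetilde V\colon L\otimes E\to X$. The lift can be chosen so that $c(f)\widetilde V=0$ for every $f\in CY$ all of whose values satisfy $f(t)V=0$.
\end{lemma}

\begin{proof}
The formula $V^c(\zeta\otimes x)=c(V\circ\zeta)x$ defines an embedding $L\otimes(E_Y)^c\to X$ lifting $V$. Its range is orthogonal to that of $w$. By (H2) there is a contraction $U\colon E\to(E_Y)^c$ with $U_Y=1$. Then $U'=(1-U^*U)^{1/2}$ maps $E$ into $EJ$. Choose an embedding $\iota\colon L\otimes EJ\to\cH\otimes J$ by \eqref{stab}, and put
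\[
\widetilde V=V^cU^\natural+w\,\iota\,U'^{\natural}.
\]
The summands have orthogonal ranges, so $\widetilde V$ preserves inner products. It is equivariant and reduces to $V$. If all $f(t)V$ vanish, then $c(f)$ annihilates both summands.
\end{proof}

\begin{lemma}\label{collar}
Let $p\colon X\to Y$ be a fibration, and let $(c_q,w_q)$ be a collar on $q\colon Y\to Z$. Then $qp$ has a collar $(c,w)$ with $pc=c_q$ and $pw=w_q(1\otimes p)$. In particular, composites of fibrations are fibrations.
\end{lemma}

\begin{proof}
Let $(c_p,w_p)$ be a collar on $p$. For $f\in CZ$ put $f_t(s)=f(ts)$ and $c(f)=c_p(t\mapsto c_q(f_t))$. Regard $\ker qp$ as an $X$-module, whose reduction is $\ker q$. Lemma \ref{emb} with $E=\ell^2\otimes\ker qp$ lifts $w_q$ to an embedding $w$. Its values lie in $\ker qp$, since $w(\xi)^*w(\xi)$ does. Finally $c(f)w=0$ because $c_q(f_t)w_q=0$ for all $t$.
\end{proof}

\begin{lemma}\label{path}
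Let $\cH'=\cH_0\otimes\ell^2$, where $\cH_0$ is a separable $G$-Hilbert space containing $L$, and let $B'=B\otimes\K(\cH')$. Then $B'\to0$ and the evaluation map $C([0,1],B')\to B'\oplus B'$ are fibrations.
\end{lemma}

\begin{proof}
By Fell's absorption principle $\cH\otimes\cH'\cong\cH\subset\cH'$. Composition with this isometry gives an embedding $w_0\colon\cH\otimes B'\to B'$, which proves the first claim.

Identify $\ell^2$ with $L^2[0,1]$. For $0\le a<b\le1$, let $U_{a,b}$ be the isometry onto $L^2[a,b]$ given by affine rescaling. These are invariant multipliers of $B'$, strictly continuous in $(a,b)$. For $f_0,f_1\in CB'$, let $h(t)=f_0(1-2t)$ for $t\le\frac12$ and $h(t)=f_1(2t-1)$ for $t\ge\frac12$. With $\lambda=t(1-t)$, a collar is given by
\[
c(f_0,f_1)(t)=U_{\lambda,1}h(t)U_{\lambda,1}^*,\qquad
w(\xi)(t)=U_{0,\lambda}w_0(\xi(t)),
\]
where $\xi\in\cH\otimes SB'$ and the second formula is used for $0<t<1$.
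\end{proof}

Put $RB=B\otimes\K((\C\oplus L)\otimes\ell^2)$. An invariant rank one projection gives a natural $KK^G$-equivalence $\rho_B\colon B\to RB$.

\begin{prop}\label{first}
Every homomorphism factors functorially as $qj$, where $q$ is a fibration and $j$ has the left lifting property with respect to all fibrations. Every homomorphism with this lifting property is a $KK^G$-equivalence.
\end{prop}

\begin{proof}
Let $p\colon X\to Z$ have kernel $J$. Let $\Phi_1X$ be the universal $C^*$-algebra generated by homomorphic images of $X$ and $CZ$ and by a linear image $w(\cH\otimes J)$, subject to
\[
w(\xi)^*w(\eta)=\langle\xi,\eta\rangle,\qquad f\,w(\xi)=0\quad(f\in CZ).
\]
The first relation implies that $w$ is a contractive module map. So $\Phi_1X$ exists, is separable, and carries a continuous action making $w$ equivariant. Map it to $Z$ by $p$, evaluation at $1$, and $w\mapsto0$.

Kernels and tensoring with $\cH$ commute with sequential colimits, so $\Phi_1$ does too, by its universal property. A $\Phi_1$-structure is the same as a collar. Lemmas \ref{free} and \ref{collar} now give the factorization.

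The second claim is Quillen's path object argument. If $j\colon A\to A'$ has the lifting property, Lemma \ref{path} gives $r\colon A'\to RA$ with $rj=\rho_A$. The maps $R(j)r$ and $\rho_{A'}$ agree on $A$. Lifting against $C([0,1],RA')\to RA'\oplus RA'$ shows that they are homotopic. So $r$ has a left and a right inverse in $KK^G$. Hence $r$ and $j$ are invertible there.
\end{proof}

\section{Lifting Representations and the Cone Functor}\label{cones}

Consider a semisplit extension $0\to I\to T\to A\to0$. We write $x\mapsto\bar x$ for the quotient map $T^L\to A^L$, and put
\[
D=\ker(T^L*A^L\to A^L),
\]
where the map is the identity on $A^L$. Then $I^L\subset D$. A representation of $T^L*A^L$ in which $D$ acts by compact operators is the same as a pair of representations $\pi$ of $T^L$ and $\sigma$ of $A^L$ with $\pi(x)\equiv\sigma(\bar x)$. The following proposition lifts such pairs, with the lift prescribed on $I^L$.

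\begin{prop}\label{lift}
Let $p\colon X\to Y$ be a fibration with kernel $J$, and assume $KK^G_1(A,J)=0$. Let $\psi\colon D\to\K(H)$ and $\varphi\colon I^L\to\K(E_0)$ be nondegenerate representations on a $Y$-module $H$ and an $X$-module $E_0$. Suppose that $(E_0)_Y$ is identified with $H_0=\psi(I^L)H$, so that $\varphi_Y$ is the restriction of $\psi$.

Then there are an $X$-module $E\supset E_0$ whose reduction is $H\supset H_0$, and a representation $\widetilde\psi\colon D\to\K(E)$ with $\widetilde\psi_Y=\psi$, whose restriction to $I^L$ is $\varphi$ followed by $\K(E_0)\subset\K(E)$.
\end{prop}

\begin{proof}
By nondegeneracy, $\psi$ extends to a pair $(\pi,\sigma)$ on $H$ as above, and $\varphi$ extends to a representation $\pi_0$ of $T^L$. The reduction of $\pi_0$ is the restriction of $\pi$ to $H_0$. Fix a collar on $p$ and an equivariant c.p.c.\ section $s\colon A^L\to T^L$.

\emph{Step 1: an isometry.} Apply (H3) to $\pi_0$, and then Lemma \ref{ktt} and \eqref{fell}. We obtain an invariant contraction $U\colon E_0\to H_0^c$ with $U_Y=1$ which intertwines $\pi_0$ and $\pi^c$ modulo compacts. Put $U'=(1-U^*U)^{1/2}$. It reduces to zero, so its commutators with $\pi_0$ lie in $\K(E_0J)$. Let
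\[
N=H_0^c\oplus E_0J\ \subset\ M=H^c\oplus E_0J.
\]
The representation $\tau=\pi^c\oplus\pi_0$ of $T^L$ on $M$ preserves $N$. The operator $W=(U,U')\colon E_0\to N$ is an invariant adjointable isometry, and it intertwines $\pi_0$ and $\tau|_N$ modulo $\K(E_0,N)$. Put $e=WW^*\in\B(N)$.

\emph{Step 2: lifting $\pi$.} Define an equivariant c.p.c.\ map $T^L\to\B(N)$ by
\[
\Theta_N(x)=W\pi_0(x)W^*+(1-e)\tau(s\bar x)(1-e).
\]
The projection $e$ commutes with $\tau|_N$ modulo compacts, and $\pi_0(x-s\bar x)$ is compact. Therefore $k(x)=\Theta_N(x)-\tau(s\bar x)|_N$ lies in $\K(N)\subset\K(M)$. Put
\[
\Theta(x)=\tau(s\bar x)+k(x)\in\B(M).
\]
The $C^*$-algebra $\tau(T^L)+\K(N)$ has $\K(N)$ as an ideal. So it embeds in the direct sum of $\B(N)$ and its quotient by $\K(N)$. Both components of $\Theta$ are c.p.c., so $\Theta$ is c.p.c. It is also equivariant.

On $I^L$ we have $\Theta=\Ad W\circ\varphi$, which is multiplicative. Also $M_Y=H$, $N_Y=H_0$ and $e_Y=1$. Thus $k(x)_Y=\pi(x-s\bar x)\in\K(H_0)$, and $\Theta_Y=\pi$.

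Let $\widetilde\pi$ be the dilation of $\Theta$ on $E_1=M\oplus M^\perp$, and regard $E_0$ as a submodule of $E_1$ through $W$. By (H4), $(E_1)_Y=H$ and $\widetilde\pi_Y=\pi$, and $\widetilde\pi$ restricts on $I^L$ to $\varphi\colon I^L\to\K(E_0)\subset\K(E_1)$.

\emph{Step 3: a completely positive lift of $\sigma$.} Let $z\colon H^c\to E_1$ be the operator $t$ followed by the inclusion of the summand $H^c$. Then $z$ is an invariant contraction with $z_Y=1$ and $z^*z=t^2$. Since $k(x)$ and $\pi(s\bar x)-\sigma(\bar x)$ are compact,
\[
z^*\widetilde\pi(x)z\equiv t^2\pi(s\bar x)^c\equiv t^2\sigma(\bar x)^c.
\]
For $d=\widetilde\pi(x)z-z\sigma(\bar x)^c$, expanding $d^*d$ now gives $d^*d\equiv0$. So $d$ is compact, and $zz^*$ commutes with $\widetilde\pi$ modulo compacts. The equivariant c.p.c.\ map
\[
s'(a)=z\sigma(a)^cz^*+(1-zz^*)^{1/2}\,\widetilde\pi(sa)\,(1-zz^*)^{1/2}
\]
therefore satisfies $s'(a)\equiv\widetilde\pi(sa)$ and $s'_Y=\sigma$. The operators $s'(ab)-s'(a)s'(b)$ are compact and reduce to zero, so they lie in $\K(E_1J)$.

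\emph{Step 4: lifting $\sigma$.} Apply Lemma \ref{split} to the restriction of $s'$ to the $J$-module $E_1J$. We obtain a $J$-module $M'$, a representation $\sigma'$ on $M'$, and an equivariant linear map $k'\colon A^L\to\K(E_1J\oplus M')$. On $E=E_1\oplus M'$ put $\widetilde\sigma=(s'\oplus\sigma')+k'$. By the lemma, $\widetilde\sigma$ restricts to a representation on $EJ=E_1J\oplus M'$. Its failure to be multiplicative or self-adjoint lies in $\K(EJ)$, and hence vanishes.

The representations $x\mapsto\widetilde\pi(x)\oplus\sigma'(\bar x)$ and $x\mapsto\widetilde\sigma(\bar x)$ agree modulo compacts. So they define $\widetilde\psi\colon D\to\K(E)$. The pair reduces to $(\pi,\sigma)$, and $\widetilde\psi$ restricts to $\varphi$ on $I^L$.
\end{proof}

\begin{cor}\label{qcof}
Let $\cH_0$ be a nonzero separable $G$-Hilbert space. Every homomorphism $\K(L\otimes\cH_0)\otimes q(A^L)\to Y$ lifts along every fibration $X\to Y$ with acyclic kernel.
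\end{cor}

\begin{proof}
Apply (H3) to the right ideal generated by the image. This writes the homomorphism as $\Ad V\circ(\id\otimes\psi)$, for a nondegenerate $\psi\colon q(A^L)\to\K(H)$ and an embedding $V\colon L\otimes\cH_0\otimes H\to Y$. Lift $\psi$ by Proposition \ref{lift} with $I=0$ and $T=A$. Then lift $V$ by Lemma \ref{emb}.
\end{proof}

Let $\cT_0$ be the kernel of the character of the Toeplitz algebra sending the shift to $1$, with trivial action. It is acyclic \cite{Bla}, and for every $B$ there is a semisplit extension
\begin{equation}\label{toep}
0\to\cK\otimes B\to\cT_0\otimes B\to SB\to0.
\end{equation}

\begin{construct}
Let $D(B)$ be the algebra $D$ associated with \eqref{toep}. Here $I^L=\K(\cH\otimes B)$, so $\K(L\otimes\cH\otimes B)\subset D(B)^L$. Let $\Gamma B$ be the universal $C^*$-algebra generated by homomorphisms $\gamma_B\colon B\to\Gamma B$ and $\psi\colon D(B)^L\to\Gamma B$ and a linear map $v\colon L\otimes\cH\otimes B\to\Gamma B$, subject to
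\begin{equation}\label{rel}
v(\xi)^*v(\eta)=\gamma_B(\langle\xi,\eta\rangle),\qquad v(\xi)v(\eta)^*=\psi(\theta_{\xi,\eta}).
\end{equation}
As before, $\Gamma B$ is a separable $G$-$C^*$-algebra, and $v$ is an equivariant module map. The functor $\Gamma$ commutes with sequential colimits, since free products, kernels and the tensor products used here do.
\end{construct}

\begin{prop}\label{gamma}
The homomorphism $\gamma_B$ is zero in $KK^G$. It has the left lifting property with respect to fibrations with acyclic kernel.
\end{prop}

\begin{proof}
The extension defining $D(B)$ splits, so $D(B)\to T^L*A^L$ is a split monomorphism in $KK^G$. Its composite with $I^L\to D(B)$ factors through the acyclic algebra $T^L$. So $I^L\to D(B)$ is zero in $KK^G$, and so is the restriction of $\psi$ to $\K(L\otimes\cH\otimes B)$. By \eqref{rel}, the maps $\psi$, $v$ and $\gamma_B$ form a homomorphism
\[
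\K\bigl((L\otimes\cH)\oplus\C\bigr)\otimes B\to M_2(\Gamma B).
\]
Both corner inclusions into the source are $KK^G$-equivalences. The class vanishes on the first corner, hence on the second, where it is $\gamma_B$.

A lifting problem against $p\colon X\to Y$ consists of $u\colon B\to X$ and a triple $(pu,\psi,v)$ with values in $Y$ satisfying \eqref{rel}. Put $E_0=\cH\otimes u(B)X$, and let $\varphi=\id\otimes u\colon I^L\to\K(E_0)$. As in Corollary \ref{qcof}, write $\psi=\Ad V\circ(\id\otimes\psi_1)$, with $\psi_1\colon D(B)\to\K(H)$ nondegenerate and $V\colon L\otimes H\to Y$ an embedding. Let $H_0=\psi_1(I^L)H$.

By \eqref{rel}, the map $\xi\otimes y\mapsto v(\xi)y$ is an invariant unitary from $L\otimes(E_0)_Y=(L\otimes\cH\otimes B)\otimes_BY$ onto $V(L\otimes H_0)$. It intertwines the actions of $\K(L)\otimes I^L$. By (H3) it comes from an identification of $(E_0)_Y$ with $H_0$ as in Proposition \ref{lift}. That proposition gives $E\supset E_0$ and $\widetilde\psi_1\colon D(B)\to\K(E)$. Lemma \ref{emb} lifts $V$ to $\widetilde V\colon L\otimes E\to X$. Put
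\[
\widetilde\psi=\Ad\widetilde V\circ(\id\otimes\widetilde\psi_1),\qquad
\widetilde v(\xi)=\widetilde V\bigl((1\otimes u)\xi\bigr).
\]
Since $\widetilde\psi_1$ extends $\varphi$, the triple $(u,\widetilde\psi,\widetilde v)$ satisfies \eqref{rel}. It lifts $(pu,\psi,v)$.
\end{proof}

\section{Building the Model Structure on $\Sep$}\label{build}

\begin{defn}
The \emph{weak equivalences} of $\Sep$ are the $KK^G$-equivalences. The \emph{cofibrations} are the homomorphisms with the left lifting property with respect to acyclic fibrations, that is, fibrations with acyclic kernel.
\end{defn}

\begin{prop}\label{model}
With these classes $\Sep$ is a model category with functorial factorizations.
\end{prop}

\begin{proof}
The axioms on limits, two out of three and retracts are clear, and half of the lifting axiom holds by definition. Proposition \ref{first} provides the factorization into an acyclic cofibration and a fibration.

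For the other factorization, let $X\to Z$ have kernel $J$. Let $\Phi_2X$ be the pushout of $\Phi_1X\leftarrow J\xrightarrow{\gamma_J}\Gamma J$, mapped to $Z$ by zero on $\Gamma J$. The functor $\Phi_2$ commutes with sequential colimits over $Z$. A $\Phi_2$-structure is a collar together with a retraction $\Gamma J\to J$ of $\gamma_J$. If one exists, then $J$ is acyclic by Proposition \ref{gamma}. This is hypothesis (1) of Lemma \ref{free} for the class of acyclic fibrations, which is closed under pullback.

For hypothesis (2), let $q\colon Y\to Z$ have a $\Phi_2$-structure with retraction $r\colon\Gamma I\to I=\ker q$. Let $p\colon X\to Y$ be an acyclic fibration, and put $K=\ker qp$. The collar lifts by Lemma \ref{collar}. The restriction $K\to I$ is a pullback of $p$, hence an acyclic fibration. So Proposition \ref{gamma} provides a lift in the square
\[
\xymatrix{
K\ar[rr]^{=}\ar[d]_{\gamma_K}&&K\ar[d]^{p}\\
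\Gamma K\ar[r]_{\Gamma p}\ar@{.>}[urr]&\Gamma I\ar[r]_{r}&I.
}
\]
This is the required retraction. Lemma \ref{free} now gives the factorization into a cofibration and an acyclic fibration.

Finally, let $i$ be an acyclic cofibration, and write $i=qj$ as in Proposition \ref{first}. Then $q$ is an acyclic fibration, and lifting $i$ against $q$ shows that $i$ is a retract of $j$. So $i$ has the left lifting property with respect to all fibrations.
\end{proof}

\begin{prop}\label{ho}
The model structure is stable and right proper. The canonical functor $\Ho(\Sep)\to KK^G$ is an isomorphism of categories.
\end{prop}

\begin{proof}
A fibration and its pullback are semisplit surjections with the same kernel. Right properness therefore follows from the five lemma.

By Lemma \ref{path}, $C([0,1],RB)$ is a path object for the fibrant replacement $RB$. So the loop functor of $\Ho(\Sep)$ is induced by $S$. Let $f$ be the quotient map in \eqref{toep}. The natural weak equivalences $B\to\cK\otimes B\to C_f\leftarrow S^2B$ show that $S$ is invertible on $\Ho(\Sep)$. Thus the model structure is stable, and $\Ho(\Sep)$ is additive. Since $R$ preserves direct sums, they represent the products in $\Ho(\Sep)$.

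The functor $\Sep\to KK^G$ is universal among homotopy invariant, stable, split exact functors to additive categories \cite{Tho1,Mey}. The functor $\Sep\to\Ho(\Sep)$ is homotopy invariant and stable because it inverts $KK^G$-equivalences. It is also split exact. Indeed, for a split extension $0\to I\to X\to B\to0$, the maps $I\oplus B\leftarrow I*B\to X$ are compatible with the inclusions of $I$ and $B$. They are $KK^G$-equivalences by \cite{Cun,Mey} and split exactness of $KK^G$. We obtain a functor $KK^G\to\Ho(\Sep)$ under $\Sep$. By the two universal properties it is inverse to the canonical one.
\end{proof}

\section{Obstruction Theory and Left Properness}\label{obs}

We first realize $KK^G$-classes by factorizations of homomorphisms.

\begin{lemma}\label{real}
Let $g\colon A\to B$ be a homomorphism and $x\in KK^G(Q,C_g)$. Then there are a factorization $g=qh$, with $q$ a fibration, and an invertible $e\in KK^G(Q,C_h)$ with $q_*e=x$.
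\end{lemma}

\begin{proof}
Composing a homomorphism with weak equivalences does not change its mapping cone in $KK^G$. So by Proposition \ref{first} we may assume that $g$ is a fibration, and we need not arrange that $q$ is one. Then $J=\ker g$ is fibrant and $J\to C_g$ is a weak equivalence. Replace $Q$ by a cofibrant algebra. By Proposition \ref{ho} we may then assume that $x$ is a homomorphism $Q\to J$.

Let $e_0\in\cK$ be a rank one projection, and write $z\mapsto\bar z$ for the quotient map in \eqref{toep}. Put
\[
Z=\{(z,f)\in(\cT_0\otimes A)\oplus SQ:\ \bar z=x\circ f,\ (\id\otimes g)(z)\in e_0\otimes B\}.
\]
Define $h(a)=(e_0\otimes a,0)$, and define $q\colon Z\to B$ by $(\id\otimes g)(z)=e_0\otimes q(z,f)$. Then $qh=g$. Let $J'=\ker q$, and let $h_0\colon J\to J'$ be the restriction of $h$.

The extension $C_{h_0}\to C_h\to C_{\id_B}$ is semisplit because $g$ is, and its quotient is contractible. So $C_{h_0}\to C_h$ is a weak equivalence. Under this equivalence, $q_*$ becomes the projection $C_{h_0}\to J$ followed by $J\to C_g$.

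Let $\iota_Q\colon\cK\otimes Q\to\cT_0\otimes Q$ and $\iota\colon\cK\otimes J\to J'$ be the inclusions. Both are kernels of semisplit surjections onto $SQ$. The map $z\mapsto((\id\otimes x)z,\bar z)$ is a morphism between these two extensions which is the identity on $SQ$. We obtain a commutative diagram
\[
\xymatrix{
C_{\iota_Q}\ar[r]^{\sim}\ar[d]_{\sim}&C_\iota\ar[d]&C_{h_0}\ar[l]_{\sim}\ar[d]\\
\cK\otimes Q\ar[r]_{\id\otimes x}&\cK\otimes J&J\ar[l]^{\sim}
}
\]
in which the left vertical map is a weak equivalence because $\cT_0\otimes Q$ is acyclic. This identifies $C_{h_0}\to J$ with $x$.
\end{proof}

\begin{lemma}\label{sect}
Let $i\colon A\to A'$ be a cofibration, and let $i=pg$ with $p$ a fibration. If $y\in KK^G(C_i,C_g)$ satisfies $p_*y=1$, then $p$ has a section $\sigma$ with $\sigma i=g$ and $\sigma_*=y$.
\end{lemma}

\begin{proof}
Choose $g=qh$ and $e$ for the class $y$ by Lemma \ref{real}. Then $(pq)_*e=1$, so $(pq)_*\colon C_h\to C_i$ is invertible. By \eqref{tri}, $pq$ is an acyclic fibration. So it has a section $\ell$ with $\ell i=h$, and necessarily $\ell_*=e$. Take $\sigma=q\ell$.
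\end{proof}

\begin{prop}\label{obstr}
Let $i\colon A\to A'$ be a cofibration.
\begin{enumerate}
\item A commutative square from $i$ to a fibration $q$ has a lift if and only if the induced map $C_i\to C_q$ is zero in $KK^G$.
\item If $i'\colon X\to X'$ is a pushout of $i$, then the induced map $\mu\colon C_i\to C_{i'}$ is a $KK^G$-equivalence. In particular, $\Sep$ is left proper.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If there is a lift, the map factors through the contractible algebra $C_{\id_{A'}}$. Conversely, let $p$ be the pullback of $q$ to $A'$, so that the square gives $i=pg$. The map $C_p\to C_q$ is a weak equivalence, so $C_i\to C_p$ is zero in $KK^G$. By \eqref{tri}, $p_*\colon C_g\to C_i$ has a right inverse. Now apply Lemma \ref{sect}.

(2) By Lemma \ref{real}, write $i'=qh$ with $q\colon Z\to X'$ a fibration, and $\mu=q_*e$ with $e\in KK^G(C_i,C_h)$ invertible. Let $p\colon A'\times_{X'}Z\to A'$ be the pullback of $q$. The maps $i$ and $A\to X\xrightarrow{h}Z$ define $g$ with $pg=i$. We have a morphism of exact triangles
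\[
\xymatrix{
SC_p\ar[r]\ar[d]_{\sim}&C_g\ar[r]^{p_*}\ar[d]^{\nu}&C_i\ar[r]\ar[d]^{\mu}&C_p\ar[d]^{\sim}\\
SC_q\ar[r]&C_h\ar[r]^{q_*}&C_{i'}\ar[r]&C_q.
}
\]
As $\mu$ factors through $q_*$, the map $C_i\to C_p$ is zero. So there is $y\in KK^G(C_i,C_g)$ with $p_*y=1$. Then $q_*(e-\nu y)=0$, and after changing $y$ by a class coming from $SC_p$ we have $\nu y=e$.

Lemma \ref{sect} gives a section of $p$ inducing $y$. Its component $A'\to Z$ and the map $h$ together define $\lambda\colon X'\to Z$ with $\lambda i'=h$ and $q\lambda=\id$. The map $\lambda_*\colon C_{i'}\to C_h$ satisfies $q_*\lambda_*=1$ and $\lambda_*\mu=e$. Hence $\lambda_*$ is invertible, and so is $\mu$.

If $A\to X$ is a weak equivalence, the first triangle in \eqref{tri} now shows that $A'\to X'$ is one.
\end{proof}

\section{The Main Theorems}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Properties (1) and (3) are Propositions \ref{model}, \ref{ho} and \ref{obstr}. Property (2) follows from Lemma \ref{path} and Corollary \ref{qcof}, since $A\otimes\cK_G=(A\otimes\cK)^L$, and $L=\C$ for trivial $G$.

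For (4), let $\All$ be the category of all $G$-$C^*$-algebras. It is complete and cocomplete. Separable algebras are small in it, since the homomorphisms out of them commute with $\aleph_1$-filtered colimits. For separable $Q$ put
\[
kk(Q,B)=\colim KK^G(Q,B_0),
\]
where $B_0$ runs through the separable invariant subalgebras of $B$. Let $\mathcal W$ be the class of maps inducing isomorphisms on $kk(Q,?)$ for all separable $Q$. It satisfies two out of three and is closed under retracts. Let $\mathcal I\supset\mathcal J$ be sets of representatives for the cofibrations and the acyclic cofibrations of $\Sep$. Factoring in $\Sep$ and lifting gives:
\begin{quote}
$(*)$ If $p$ is $\mathcal J$-injective, every square from a morphism of $\Sep$ to $p$ factors through a fibration of $\Sep$. If $p$ is $\mathcal I$-injective, it factors through an acyclic fibration.
\end{quote}
By the recognition theorem \cite[Theorem 2.1.19]{Hov}, three facts remain to be checked.

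First, an $\mathcal I$-injective map lies in $\mathcal W$. Both surjectivity and injectivity on $kk(Q,?)$ follow from $(*)$, applied to restrictions of the map to separable subalgebras.

Second, relative $\mathcal J$-cell complexes lie in $\mathcal W$. For any $B\in\All$, the maps $RB\to0$ and $C([0,1],RB)\to RB\oplus RB$ are $\mathcal J$-injective, because each lifting problem involves only a separable subalgebra of $B$. Also $\rho_B\in\mathcal W$. So the path object argument in Proposition \ref{first} applies.

Third, a $\mathcal J$-injective map $p\in\mathcal W$ is $\mathcal I$-injective. Passing to the colimit in the mapping cone sequences gives $kk(Q,C_p)=0$ for all separable $Q$. So a square from $i\in\mathcal I$ to $p$ factors through a restriction $p_0$ of $p$ to separable subalgebras for which $C_i\to C_{p_0}$ is zero in $KK^G$. By $(*)$ we may replace $p_0$ by a fibration of $\Sep$. Proposition \ref{obstr}(1) then gives a lift.

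Thus $\All$ has a model structure with weak equivalences $\mathcal W$, generated by $\mathcal I$ and $\mathcal J$. On $\Sep$ the weak equivalences are the given ones by the Yoneda lemma, and the fibrations are the given ones by the choice of $\mathcal J$. The same then holds for the cofibrations.

For separable $A$ take a cofibrant replacement $Q$ in $\Sep$. Then
\[
\Ho(A,B)\cong[Q,RB]\cong\colim\,[Q,RB_0]\cong kk(A,B).
\]
For $\sigma$-unital $B$ this is $KK^G(A,B)$ by Theorem \ref{CM}, since homomorphisms and homotopies from a separable algebra to $B\otimes\cK_G$ take values in some $B_0\otimes\cK_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The homotopy category depends only on the weak equivalences, so it is $KK^G$ by Proposition \ref{ho}. Hence every $KK^G$-class from a cofibrant algebra to a fibrant one is represented by a homomorphism.

Suppose that $\C$ is fibrant, and let $\chi\colon Q\to\C$ be a cofibrant replacement. Choose a projection $e\in M_m(Q^+)$ and $k\le m$ such that $z=[e]-[1_k]\in K_0(Q)$ has $\chi_*z=1$. The class $(m+1)[\chi]$ is represented by a homomorphism $Q\to\C$, which sends $z$ to $m+1$. But the image of $e$ has rank at most $m$, a contradiction.

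Now let $F$ be a fibrant replacement of $\C$. By Junge and Pisier \cite{JP}, no separable $C^*$-algebra contains a copy of every separable $C^*$-algebra. So some separable $B$ does not embed in $F$. By Kumjian \cite{Kum} and Pimsner \cite{Pim}, the unitization $B^+$ embeds in a separable simple $C^*$-algebra $O$ by a $KK$-equivalence. Give $O$ the trivial action. The character of $B^+$ shows that $KK^G(O,F)\neq0$. Every homomorphism $O\to F$ is zero, since $O$ is simple and contains $B$. So $O$ is not cofibrant.
\end{proof}

The obstruction theory also produces model structures for coarser notions of equivalence.

\begin{thm}\label{loc}
Let $\mathcal P$ and $\mathcal N$ be thick subcategories of $KK^G$ with $KK^G(\mathcal P,\mathcal N)=0$. Assume that every object $B$ lies in an exact triangle $SN\to P\to B\to N$ with $P\in\mathcal P$ and $N\in\mathcal N$. Then $\Sep$ has a model structure with the same fibrations as before, whose weak equivalences are the maps $f$ with $C_f\in\mathcal N$.
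\end{thm}

\begin{proof}
Take as new cofibrations the cofibrations $i$ with $C_i\in\mathcal P$. Two out of three follows from \eqref{tri}, and the retract axiom from thickness. Since $\mathcal P\cap\mathcal N=0$, the acyclic cofibrations are unchanged, which gives one lifting axiom and one factorization. Proposition \ref{obstr}(1) gives the other lifting axiom.

Given $g$, apply Lemma \ref{real} to the morphism $P\to C_g$ in a triangle as above. This gives $g=qh$ with $q$ a fibration, $C_h\in\mathcal P$ and $C_q\in\mathcal N$. Factoring $h$ into a cofibration and an acyclic fibration yields the remaining factorization.
\end{proof}

For trivial $G$, the universal coefficient theorem \cite[\S23]{Bla} shows that the bootstrap class and the algebras with vanishing $K$-theory form such a pair. So the $K_*$-isomorphisms are the weak equivalences of a model structure on separable $C^*$-algebras. This is the counterpart of the $K$-theory structure in \cite{JJ}. For general $G$, Meyer and Nest \cite{MN} construct the pair underlying the Baum--Connes assembly map. In that case the weak equivalences are the maps which are $KK^H$-equivalences for all compact subgroups $H\subset G$.

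\end{document}
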